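\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper, margin=2.7cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Explicit Solution of Nonhomogeneous Burgers Equations\\ with Independent Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study potential flows of the Burgers equation $U_t+\Gamma(t)U+(U\cdot\nabla)U=D(t)\Delta U-\Omega(t)x+\nabla\Phi(x,t)$ in any dimension. No relation between the damping $\Gamma$ and the diffusion coefficient $D$ is assumed, so the Cole--Hopf transformation is in general unavailable. For asymptotically linear data and forces of any size, the initial value problem is solved in terms of a linear ODE and an explicit series of iterated Gaussian integrals. The series converges absolutely on every compact subinterval of the exact lifespan. For bounded potentials the convergence is geometric, and in the absence of $\Phi$ it is uniform in time when the reduced viscosity is bounded below. The construction contains one free scale, whose optimal range is determined. As models, we treat the damped Burgers equation with constant viscosity and the cylindrical and spherical Burgers equations. Their old-age amplitude is obtained as a convergent series at every Reynolds number.
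\end{abstract}

\section{Introduction}

The Burgers equation (BE) describes the competition of nonlinear steepening and diffusion. It owes much of its usefulness to the Cole--Hopf transformation \cite{Cole,Hopf}, which solves its initial value problem (IVP) by Gaussian integrals. In applications, friction, geometrical spreading and external forces add further terms, and one would like to keep a solution formula.

For a force linear in $x$, a reduction to the standard BE was found in \cite{Eule}. B\"uy\"uka\c{s}{\i}k and Pashaev \cite{BP} solved the IVP for
\begin{equation}\label{BPeq}
U_t+\frac{\dot\mu}{\mu}U+UU_x=\frac{1}{2\mu}U_{xx}-\omega^2(t)x
\end{equation}
in terms of the linear ODE $\ddot r+(\dot\mu/\mu)\dot r+\omega^2r=0$. Related results and extensions are in \cite{BP2,SSV,PST,ZH,DR}. These formulas use the Cole--Hopf transformation, and so they tie the diffusion coefficient to the other coefficients. In (\ref{BPeq}), for instance, constant damping requires an exponentially decaying viscosity. The restriction is known to be essential for linearization by point and B\"acklund transformations of the usual type \cite{PPV,NC}. It excludes constant damping with constant viscosity, as well as the cylindrical and spherical BE of nonlinear acoustics \cite{CS}.

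Other representations are available when the restriction fails. One can iterate linear problems with variable drift \cite{Unt}. The unforced equation with variable viscosity is also a form of the Parisi equation, which for monotone viscosity is solved by an average over random cascades \cite{Pan}. A formula involving only the heat kernel and the data is provided by the classical perturbation (Duhamel) series, but this converges only for small amplitude \cite{FGR}. For sinusoidal data it diverges beyond an explicit Reynolds number \cite{Pandita}. An infinite radius of convergence for a related series is asserted in \cite{Kieffer}, for constant viscosity and no force, and the forced case is left open there; we return to this assertion in Sec.2. Conformal maps are a classical remedy for divergence, and were recently applied to reaction--diffusion models in \cite{Zhu}.

In this work, we consider the IVP for the nonhomogeneous Burgers equation (NHBE)
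\begin{equation}\label{NHBE}
\left\{
\begin{array}{l}
U_t+\Gamma(t)U+(U\cdot\nabla)U=D(t)\Delta U-\Omega(t)x+\nabla\Phi(x,t),\\[2pt]
U(x,t_0)=Kx+\nabla H(x),\qquad x\in\R^d,
\end{array}
\right.
\end{equation}
where $\Gamma$, $D$, $\Omega$ and $\Phi$ are independent. In Sec.2, we show that the Duhamel series converges for data of every size if the potentials are fed into it in suitable instalments, rather than all at once. This extends the solution formula of \cite{BP} to arbitrary viscosity, to an additional force and to any dimension, and it comes with uniqueness, the exact lifespan and error bounds. We know of no earlier convergent expansion of this kind for large data in the non-integrable case. The main tool is a gradient bound for complex solutions. In Sec.3, we apply the result to damped and to nonplanar waves. Sec.4 summarizes the results and their limitations.

\section{Nonhomogeneous Burgers equation with independent coefficients}

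All data in (\ref{NHBE}) are real. We assume that $\Gamma$, $D>0$, $\Omega$ and $\Phi$ are smooth for $t\ge t_0$, that $\Omega(t)$ and $K$ are symmetric matrices, that $H\in C^1(\R^d)$, and that
\begin{equation}\label{growth}
\nabla H(x)=o(|x|),\qquad \nabla\Phi(x,t)=o(|x|)\qquad (|x|\to\infty),
\end{equation}
uniformly on compact time intervals. A \emph{solution} is a gradient field $U$ which is continuous for $t\ge t_0$, is smooth for $t>t_0$, satisfies (\ref{NHBE}), and is $O(1+|x|)$ uniformly on compact time intervals. For $d=1$ every field is a gradient. We write $\|\cdot\|$ for the supremum norm in space. The dot product is bilinear, and $|\cdot|$ is the Hermitian norm.

Let the matrix $r(t)$ solve the linear ODE
\begin{equation}\label{ode}
\ddot r+\Gamma(t)\dot r+\Omega(t)r=0,\qquad r(t_0)=I,\quad \dot r(t_0)=K,
\end{equation}
and let $T^*\le\infty$ be the first zero of $\det r$. For $t<T^*$ define the auxiliary functions
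\[
\mu=\exp\int_{t_0}^t\Gamma,\qquad \nu=\mu D,\qquad G=(\mu\,r^{T}r)^{-1},\qquad W(y,t)=\mu(t)\Phi(r(t)y,t).
\]
Equation (\ref{BPeq}) is the case $d=1$, $\Phi=0$, $\nu=$ const. Let $P(t,s)$ be the convolution with the Gaussian
\[
(4\pi)^{-d/2}(\det Q)^{-1/2}\exp\left(-\tfrac14\,y\cdot Q^{-1}y\right),\qquad Q=Q(t,s)=\int_s^t\nu G .
\]

Let $J$ be $[t_0,T]$ with $T<T^*$, or $[t_0,T^*)$. A smooth function $a$ on $J$ is called \emph{admissible} if
\begin{equation}\label{adm}
0<a(t)\le4\nu(t)\quad\text{and}\quad b(t):=\dot a(t)>0\qquad (t\in J).
\end{equation}
If $\Phi=0$ we also allow a constant $a$, and then all expressions containing $b$, $W$ or $\zeta$ below are omitted. Admissible functions exist on every compact $J$. Put $a_0=a(t_0)$ and
\[
z=\tanh\frac{H}{a_0},\qquad \zeta=\tanh\frac{W}{b}.
\]
The instalments are $f_n=g_n=0$ for even $n$, and
\begin{equation}\label{inst}
f_n=(1-z^2)z^{n-1}\nabla H,\qquad g_n=(1-\zeta^2)\zeta^{n-1}\nabla W\qquad (n\text{ odd}),
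\end{equation}
so that $\sum f_n=\nabla H$ and $\sum g_n=\nabla W$. Finally, define $V_1,V_2,\dots$ by
\begin{equation}\label{rec}
V_n(t)=P(t,t_0)f_n+\int_{t_0}^tP(t,s)g_n(s)\,ds-\frac12\sum_{\substack{j+k=n\\ j,k\ge1}}\int_{t_0}^t\nabla P(t,s)\big[V_j\cdot GV_k\big](s)\,ds .
\end{equation}
The integrands have polynomial growth, and each $V_n$ is a finite sum of iterated Gaussian integrals of the data.

\begin{proposition}\label{main}
a) The IVP (\ref{NHBE}) has exactly one solution on $[t_0,T^*)$. It has the form
\begin{equation}\label{form}
U(x,t)=\dot r\,r^{-1}x+\frac{1}{\mu}\,(r^{T})^{-1}\,V(r^{-1}x,t),\qquad V(y,t)=o(|y|).
\end{equation}
If $T^*<\infty$, there is no solution on $[t_0,T^*]$.

b) For every admissible $a$,
\begin{equation}\label{series}
V=\sum_{n=1}^\infty V_n\qquad\text{on }\R^d\times J .
\end{equation}
For every $N$ one has $V_n=O(n^{-N})$, uniformly on compact subsets of $\R^d\times J$.

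c) Suppose that $|z|,|\zeta|\le m$ with $0<m<1$, and that $|\nabla H|\le\Lambda a_0$ and $|\nabla W|\le\Lambda b$ on $\R^d\times J$. Then
\begin{equation}\label{geo}
\|V_n(t)\|\le 2\Lambda a(t)\,n\,m^{n-1}\qquad (t\in J).
\end{equation}
In particular, if $\Phi=0$, $a$ is constant, and $H$ and $\nabla H$ are bounded, then
\begin{equation}\label{geo0}
\|V_n(t)\|\le 2\|\nabla H\|\,n\,m^{n-1},\qquad m=\tanh(\|H\|/a),\qquad t\in J .
\end{equation}
\end{proposition}

We use the maximum principle in the following standard form. Let $\cL=\partial_t+B\cdot\nabla-\nu\tr(G\nabla^2)$ on $\R^d\times[t_0,T]$, with a real drift $B=O(1+|y|)$, and let $\sigma$ be bounded. Suppose that $E=O(1+|y|^2)$ is continuous, that $E(\cdot,t_0)\le0$, and that $E$ is smooth with $\cL E\le\sigma E$ wherever $E>0$. Then $E\le0$. This follows by comparison with $\varepsilon e^{Ct}(1+|y|^2)^2$.

The next lemma replaces the Cole--Hopf transformation. For constant $\nu$, Pol\'a\v{c}ik and \v{S}ver\'ak \cite{PS} observed that a complex solution stays regular if its Cole--Hopf function lies in a half-plane. The lemma turns this observation into an estimate that holds for variable viscosity and with a force. The treatment of $|\nabla h|$ is in the spirit of Kato's inequality \cite{Kato}, and cosine weights are familiar from gradient estimates for harmonic maps \cite{Choi}.

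\begin{lemma}\label{key}
Let $a$ be admissible on $[t_0,T]$, and let $h$ be a complex solution of
\begin{equation}\label{HJ}
h_t+\tfrac12\nabla h\cdot G\nabla h=\nu\tr(G\nabla^2h)+w,\qquad h(\cdot,t_0)=h_0,
\end{equation}
which is smooth for $t>t_0$, with $h$ and $\nabla h$ bounded and continuous on $\R^d\times[t_0,T]$. Suppose that $|\im h_0|\le\vartheta a_0$ and $|\im w|\le\vartheta b$ for some $\vartheta<\pi/4$, and that
\[
|\nabla h_0|\le\Lambda a_0\cos\frac{2\im h_0}{a_0},\qquad |\nabla w|\le\Lambda b\cos\frac{2\im w}{b}.
\]
Then $|\im h|\le\vartheta a$ and $|\nabla h|\le\Lambda a\cos(2\im h/a)$ on $\R^d\times[t_0,T]$.
\end{lemma}

\textbf{Proof:} Write $h=p+iq$ and put
\[
v=\nabla q,\qquad \cL=\partial_t+G\nabla p\cdot\nabla-\nu\tr(G\nabla^2),\qquad \sigma=\frac{v\cdot Gv}{4\nu}.
\]
The imaginary part of (\ref{HJ}) is $\cL q=\im w$. Since $\cL(\vartheta a)=\vartheta b$, the maximum principle gives $|q|\le\vartheta a$.

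Put $\alpha=2q/a$, $\beta=2\im w/b$ and $c=a\cos\alpha>0$. By the chain rule,
\[
\cL c=b\big[\cos\alpha-(\beta-\alpha)\sin\alpha\big]+\frac{4\nu}{a^2}\,(v\cdot Gv)\,c .
\]
The cosine is concave on $[-\pi/2,\pi/2]$, so the bracket is at least $\cos\beta$. Moreover $4\nu/a^2\ge1/(4\nu)$ by (\ref{adm}). Hence
\begin{equation}\label{super}
\cL c\ge b\cos\beta+\sigma c .
\end{equation}

Now let $V=\nabla h$, with components $V^k$, and let $N=|V|$. Differentiating (\ref{HJ}) gives $\cL V=-i(Gv\cdot\nabla)V+\nabla w$. Where $N>0$, define a real vector $Y$ by
\[
\sum_k\overline{V^k}\,\nabla V^k=N\nabla N+iN^2Y .
\]
The Cauchy--Schwarz inequality, applied to this sum, gives
\[
\sum_k\nabla\overline{V^k}\cdot G\nabla V^k\ge\nabla N\cdot G\nabla N+N^2\,Y\cdot GY .
\]
Computing $\frac12\cL(N^2)$ in two ways, we obtain
\begin{align*}
N\cL N&=\re(\overline V\cdot\cL V)-\nu\sum_k\nabla\overline{V^k}\cdot G\nabla V^k+\nu\,\nabla N\cdot G\nabla N\\
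&\le N^2\big(v\cdot GY-\nu\,Y\cdot GY\big)+N|\nabla w|\ \le\ \sigma N^2+N|\nabla w| .
\end{align*}
Together with (\ref{super}), this shows that $E=N-\Lambda c$ satisfies $\cL E\le\sigma E$ wherever $E>0$. Since $E\le0$ initially, $E\le0$ everywhere. $\Box$

\medskip
\textbf{Proof of Proposition \ref{main}:} It suffices to work on a compact interval $[t_0,T]\subset J$. The constants $C$ and $c$ may depend on this interval and on the data.

\emph{Step 1. Reduction.} This is the transformation of \cite{BP} in matrix form. By (\ref{ode}), $S=\dot r\,r^{-1}$ solves
\[
\dot S+\Gamma S+S^2+\Omega=0,\qquad S(t_0)=K .
\]
So does $S^T$, hence $S$ is symmetric. For $U=Sx+\nabla u$, equation (\ref{NHBE}) becomes
\[
\nabla\big[u_t+\Gamma u+Sx\cdot\nabla u+\tfrac12|\nabla u|^2-D\Delta u-\Phi\big]=0 .
\]
Put $u=\mu^{-1}h(y,t)$ with $y=r^{-1}x$. Then $u_t+\Gamma u+Sx\cdot\nabla u=\mu^{-1}h_t$. Thus (\ref{NHBE}) is equivalent to the gradient of (\ref{HJ}) with $w=W$ and $h_0=H$, where $V=\nabla h$ in (\ref{form}).

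\emph{Step 2. Uniqueness.} Given a solution, take a test function $\psi$ with $\int\psi=1$, and normalize the potential $h$ of $V$ by
\[
\int h\psi\,dy=\int H\psi\,dy+\int_{t_0}^t\!\int\big(W\psi-\tfrac12\psi\,V\cdot GV-\nu\,\nabla\psi\cdot GV\big)\,dy\,ds .
\]
Then $h$ is continuous up to $t_0$, is $O(1+|y|^2)$, and satisfies (\ref{HJ}) itself. The difference of two such potentials vanishes at $t_0$ and solves $\cL E=0$ with drift $\frac12G(V+\tilde V)=O(1+|y|)$. By the maximum principle it is zero.

\emph{Step 3. Bounded potentials.} Assume the hypotheses of part c). For complex $\lambda$ with $|\lambda|<1/m$, put
\[
h_0^\lambda=a_0\artanh(\lambda z),\qquad w^\lambda=b\artanh(\lambda\zeta).
\]
At $\lambda=1$ these functions are $H$ and $W$. Their gradients are
\begin{equation}\label{flam}
f^\lambda=\frac{\lambda(1-z^2)}{1-\lambda^2z^2}\nabla H=\sum_n\lambda^nf_n,\qquad
g^\lambda=\frac{\lambda(1-\zeta^2)}{1-\lambda^2\zeta^2}\nabla W=\sum_n\lambda^ng_n .
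\end{equation}
For $|\xi|<1$ the number $(1+\xi)/(1-\xi)$ lies in the right half-plane, and therefore
\[
|\im\artanh\xi|<\frac\pi4,\qquad \cos(2\im\artanh\xi)=\frac{1-|\xi|^2}{|1-\xi^2|}.
\]
Fix $\rho\in[1,1/m)$. For $|\lambda|\le\rho$ it follows that
\[
\frac{|f^\lambda|}{\cos(2\im h_0^\lambda/a_0)}=\frac{|\lambda|(1-z^2)}{1-|\lambda|^2z^2}\,|\nabla H|\le\kappa(\rho)\Lambda a_0,\qquad
\kappa(\rho):=\frac{\rho(1-m^2)}{1-\rho^2m^2},
\]
and in the same way $|g^\lambda|\le\kappa(\rho)\Lambda b\cos(2\im w^\lambda/b)$. Hence $h_0^\lambda$ and $w^\lambda$ satisfy the hypotheses of Lemma \ref{key}, with $\kappa(\rho)\Lambda$ in place of $\Lambda$.

Consider the integral equation
\begin{equation}\label{mild}
V^\lambda(t)=P(t,t_0)f^\lambda+\int_{t_0}^tP(t,s)g^\lambda\,ds-\frac12\int_{t_0}^t\nabla P(t,s)\big[V^\lambda\cdot GV^\lambda\big]\,ds .
\end{equation}
We have $\|\nabla P(t,s)g\|\le C(t-s)^{-1/2}\|g\|$. So Picard iteration solves (\ref{mild}) uniquely in bounded continuous functions, over a time step that depends only on a bound for the data. The iterates are holomorphic in $\lambda$, and so is their limit. Moreover $V^\lambda=\nabla h^\lambda$, where
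\[
h^\lambda=P(t,t_0)h_0^\lambda+\int_{t_0}^tP(t,s)\big[w^\lambda-\tfrac12V^\lambda\cdot GV^\lambda\big]\,ds
\]
is a bounded solution of (\ref{HJ}). It is smooth for $t>t_0$ by interior parabolic regularity \cite{LSU}. Lemma \ref{key} now gives
\begin{equation}\label{apriori}
\|V^\lambda(t)\|\le\kappa(\rho)\Lambda a(t)\qquad(|\lambda|\le\rho)
\end{equation}
as long as the solution exists. The iteration can therefore be repeated with a fixed time step up to $T$, and $V^\lambda$ is holomorphic in $|\lambda|<1/m$.

Clearly $V^0=0$. Comparing powers of $\lambda$ in (\ref{mild}) shows that the Taylor coefficients of $V^\lambda$ satisfy (\ref{rec}), so $V^\lambda=\sum\lambda^nV_n$. At $\lambda=1$ this is the required real solution. To prove (\ref{geo}), choose $\rho$ by $\rho^2m^2=1-(1-m^2)/n$. Then $1\le\rho<1/m$ and $\kappa(\rho)=n\rho$, and Cauchy's inequality gives
\[
\|V_n(t)\|\le\Lambda a\,n\,m^{n-1}(\rho m)^{1-n}\le\sqrt e\,\Lambda a\,n\,m^{n-1},
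\]
because $(\rho m)^2\ge1-1/n$. This proves c).

\emph{Step 4. Localization.} Now assume only (\ref{growth}). Let $\chi$ be a smooth cut-off function, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Apply Step 3 to the potentials $\chi(y/R)H$ and $\chi(y/R)W$, with the same function $a$. Denote the resulting objects by $V^{R,\lambda}$, $V_n^R$, $m_R$, $\Lambda_R$. By (\ref{growth}) we may take, as $R\to\infty$,
\[
m_R=\tanh M_R,\quad M_R=o(R^2),\qquad 1\le L_R:=\Lambda_Ra(T)=o(R).
\]
Since $\kappa(1)=1$, (\ref{apriori}) gives $|V^{R,\lambda}|\le L_R$ for $|\lambda|\le1$. We claim that, for some $c>0$ and all large $R$,
\begin{equation}\label{loc}
|V^{R',\lambda}-V^{R,\lambda}|\le e^{-cR^2}\qquad\text{if }R\le R'\le2R,\ |y|\le R/2,\ |\lambda|\le1 .
\end{equation}

For $\alpha>0$ let $\|g\|_\alpha=\sup e^{-\alpha|y|}|g(y)|$. The matrix $Q(t,s)$ lies between two positive multiples of $(t-s)I$. Hence, with constants independent of $\alpha$,
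\[
\|P(t,s)g\|_\alpha+(t-s)^{1/2}\|\nabla P(t,s)g\|_\alpha\le Ce^{C_1\alpha^2(t-s)}\|g\|_\alpha .
\]
Let $\delta=V^{R',\lambda}-V^{R,\lambda}$ and $L=L_R+L_{R'}$, and subtract the two equations (\ref{mild}). By (\ref{flam}), the differences of the data vanish for $|y|\le R$ and are $O(R)$ elsewhere. The difference of the quadratic terms is at most $CL|\delta|$. For $k>0$, the finite quantity
\[
E=\sup_t e^{-(C_1\alpha^2+k)(t-t_0)}\|\delta(t)\|_\alpha
\]
therefore satisfies $E\le CRe^{-\alpha R}+CLk^{-1/2}E$. Take $k=(2CL)^2=o(R^2)$. Then for $|y|\le R/2$,
\[
|\delta|\le2CR\exp\big[-\alpha R/2+(C_1\alpha^2+k)(T-t_0)\big].
\]
The choice $\alpha=R/(4C_1(T-t_0))$ proves (\ref{loc}).

Summing (\ref{loc}) over dyadic radii, we see that $V^{R,\lambda}$ converges as $R\to\infty$, locally uniformly in $y$ and uniformly in $t$ and $|\lambda|\le1$. The limit $V^\lambda$ is continuous, is holomorphic in $|\lambda|<1$, and satisfies
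\begin{equation}\label{loc2}
|V^\lambda-V^{R,\lambda}|\le2e^{-cR^2}\qquad(|y|\le R/2).
\end{equation}
Taking $R=2|y|$ shows that $V^\lambda=o(|y|)$. By interior regularity, the value $V$ of $V^\lambda$ at $\lambda=1$ is smooth for $t>t_0$, and it yields a solution (\ref{form}) of (\ref{NHBE}).

Next, $|V^{R,\lambda}|\le C(1+|y|)$ uniformly in large $R$: use (\ref{loc2}) for $|y|\le R/2$, and the bound $L_R$ otherwise. By Cauchy's inequality the same bound holds for $V_n^R$. The truncated instalments are also $O(1+|y|)$ uniformly in $R$. Dominated convergence in (\ref{rec}) then shows that the Taylor coefficients of $V^\lambda$ are the functions $V_n$.

\emph{Step 5. Convergence and lifespan.} By (\ref{geo}), (\ref{loc2}) and Cauchy's inequality,
\begin{equation}\label{coef}
|V_n|\le2L_R\,n\,m_R^{\,n-1}+2e^{-cR^2}\qquad(|y|\le R/2).
\end{equation}
Given $N$, take $R^2=(N/c)\log n$. Then $M_R=o(\log n)$, so for large $n$
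\[
m_R\le1-e^{-2M_R}\le1-n^{-1/2}.
\]
Thus (\ref{coef}) gives $|V_n|\le3n^{-N}$ for large $n$, on balls that exhaust $\R^d$. The series $\sum\lambda^nV_n$ therefore converges uniformly on $|\lambda|\le1$, and its sum at $\lambda=1$ is $V$. This proves b).

By Step 2, the solutions obtained for different $T$ and $a$ agree, so they define a solution on $[t_0,T^*)$. By (\ref{form}), $\limsup_{|x|\to\infty}|U|/|x|$ is the operator norm of $S(t)$. If $T^*<\infty$, this norm is unbounded as $t\uparrow T^*$, because $\frac{d}{dt}\log\det r=\tr S$. Hence there is no solution on $[t_0,T^*]$, which completes a). $\Box$

\medskip
We now describe some special cases.

\textbf{a. First terms.} For $\Phi=0$ and constant $a$,
\begin{align*}
V_1&=a\,\nabla P(t,t_0)\tanh(H/a),\qquad V_2=-\frac12\int_{t_0}^t\nabla P(t,s)[V_1\cdot GV_1]\,ds,\\
V_3&=\frac a3\,\nabla P(t,t_0)\tanh^3(H/a)-\int_{t_0}^t\nabla P(t,s)[V_1\cdot GV_2]\,ds .
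\end{align*}
If $\nu$ is constant, uniqueness shows that the sum is $-2\nu\nabla\log P(t,t_0)e^{-H/2\nu}$. For $d=1$ and $K=0$, (\ref{form}) is then the formula of \cite{BP}. In the limit $a\to\infty$ one has $f_1=\nabla H$ and $f_n=0$ for $n\ge2$, and (\ref{rec}) is the classical Duhamel series.

\textbf{b. Shock, triangular and \emph{N}-wave data.} Triangular and \emph{N}-wave profiles, taken at any time after their singular start, have bounded potentials and fall under part c). For shock and multi-shock profiles, $\nabla H$ is bounded but $H$ is not. If $\Phi=0$, then $M_R=O(R)$. Taking $R$ to be a small multiple of $\log n$ in (\ref{coef}) gives $V_n=O(e^{-c(\log n)^2})$ on compact sets, for some $c>0$.

\textbf{c. Complex data.} Let $w=0$, and let $h_0$ be a bounded complex $C^1$ function with bounded gradient. Lemma \ref{key} and the iteration in Step 3 show that (\ref{HJ}) has a solution on all of $J$ whenever $\|\im h_0\|<\pi\inf_J\nu$. For $d=1$ and $\nu=1$, this is the threshold $\int|\im h_0'|=2\pi$ of \cite{PS}.

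\textbf{d. Optimality of the scale.} The constant $4$ in (\ref{adm}) cannot be increased, even for the standard BE.

\begin{proposition}\label{sharp}
Let $d=1$, $t_0=0$, $\Gamma=\Omega=K=\Phi=0$, and let $D=\nu$ be constant. For every constant $a\in(4\nu,\infty]$ there is a potential $H$, with $H'$ smooth and compactly supported, such that for every large $t$ the series $\sum V_n(y,t)$ diverges for all $y$ in a neighborhood of $0$.
\end{proposition}

\textbf{Proof:} We use a continuity argument, as in \cite{PS}. Let $H$ be smooth, odd and nondecreasing, with $H=M>0$ for $y\ge1$. For small $\lambda$, the Cole--Hopf transformation solves (\ref{mild}). Hence the $V_n$ are the Taylor coefficients of $-2\nu\varphi_y^\lambda/\varphi^\lambda$, where
\[
\varphi^\lambda=P(t,0)\exp(-h_0^\lambda/2\nu)
\]
is holomorphic in $|\lambda|<1$. For $a=\infty$ we put $h_0^\lambda=\lambda H$.

At $\lambda=is$, $0\le s<1$, the initial value of $\varphi^\lambda$ is $e^{-i\phi_s}$, where $\phi_s=(a/2\nu)\arctan(sz)$, or $\phi_s=sH/2\nu$ if $a=\infty$. The function $\phi_s$ is odd and nondecreasing. Since $a>4\nu$, for large $M$ there is $s_0<1$ with $\phi_{s_0}(1)\in(\pi/2,\pi)$. Writing $k_t$ for the heat kernel, we have
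\[
\varphi^{is}(0,t)=\int k_t\cos\phi_s\,dy,\qquad
\varphi_y^{is}(0,t)=-\frac{i}{2\nu t}\int y\,k_t\sin\phi_s\,dy .
\]
The first integral equals $1$ at $s=0$. At $s=s_0$ it tends to $\cos\phi_{s_0}(1)<0$ as $t\to\infty$. So for large $t$ it vanishes at some $s_1\in(0,s_0)$. The second integral is positive at $s_1$, because $0\le\phi_{s_1}<\pi$ for $y>0$ and $\phi_{s_1}(1)>0$. Thus $\varphi_y^\lambda/\varphi^\lambda$ has a pole in $|\lambda|<1$ when $y=0$, and by Hurwitz's theorem also for nearby $y$. The radius of convergence at these points is less than $1$. $\Box$

\medskip
For $a=\infty$, this is the series of \cite{Kieffer} with advection speed zero. The convergence for almost every $x$ asserted there therefore fails in general; the exceptional null set in that argument depends on the expansion parameter. Proposition \ref{main} supplies a convergent series in its place, also in the forced case.

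\section{Solvable Burgers models}

In this section $d=1$, $\Phi=0$ and $K=0$.

\subsection{Forced Burgers equation with constant damping and constant diffusion coefficient}

For $\gamma,\omega_0,D_0>0$, consider
\begin{equation}\label{damped}
U_t+\gamma U+UU_x=D_0U_{xx}-\omega_0^2x,\qquad U(x,0)=H'(x).
\end{equation}
Here $\mu=e^{\gamma t}$ and $\nu=D_0e^{\gamma t}$, so (\ref{damped}) is not of the form (\ref{BPeq}). The constant $a=4D_0$ is admissible on the whole lifespan, and $Q(t,s)=D_0\int_s^tr^{-2}$. If $H$ and $H'$ are bounded, summing (\ref{geo0}) gives
\begin{equation}\label{err}
\left|U(x,t)-\frac{\dot r}{r}x-\frac{e^{-\gamma t}}{r}\sum_{n=1}^NV_n\Big(\frac xr,t\Big)\right|
\le\frac{2\|H'\|}{e^{\gamma t}r(t)}\,\frac{(N+1)m^N}{(1-m)^2},\qquad m=\tanh\frac{\|H\|}{4D_0},
\end{equation}
for all $x$, all $t<T^*$ and all $N\ge0$. Put $\omega_1=|\omega_0^2-\gamma^2/4|^{1/2}$.

\subsubsection{Critical damping case.}
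If $\omega_0^2=\gamma^2/4$, then $r=e^{-\gamma t/2}(1+\gamma t/2)$ and $T^*=\infty$. By (\ref{err}), the series converges uniformly on $\R\times[0,\infty)$, and $U-\dot rx/r=O(t^{-1}e^{-\gamma t/2})$ uniformly in $x$.

\subsubsection{Under damping case.}
If $\omega_0^2>\gamma^2/4$, then
\[
r=e^{-\gamma t/2}\Big(\cos\omega_1t+\frac{\gamma}{2\omega_1}\sin\omega_1t\Big),\qquad
T^*=\frac1{\omega_1}\Big(\frac\pi2+\arctan\frac{\gamma}{2\omega_1}\Big).
\]
This lifespan is the same for every viscosity $D_0$ and every initial velocity that is $o(|x|)$.

\subsubsection{Over damping case.}
If $\omega_0^2<\gamma^2/4$, then $r=e^{-\gamma t/2}\big(\cosh\omega_1t+(\gamma/2\omega_1)\sinh\omega_1t\big)$ and $T^*=\infty$. The convergence is again uniform on $\R\times[0,\infty)$, and $U-\dot rx/r=O(e^{-(\gamma/2+\omega_1)t})$.

\subsection{Cylindrical and spherical waves and the old-age amplitude}

A periodic wave eventually decays like a linear one, but its final (old-age) amplitude depends on the whole nonlinear history. For nonplanar waves, such amplitudes have been studied by matched asymptotics \cite{CS}, by a series combined with numerical work in a limiting regime \cite{Enflo}, and numerically for discontinuous profiles \cite{HC}. The following formula holds for all values of the parameters. We write $\widehat g=\frac1{2\pi}\int_0^{2\pi}g(y)e^{-iy}dy$ and $\theta(t)=Q(t,t_0)$.

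\begin{proposition}\label{old}
Let $H$ be nonconstant and $2\pi$-periodic. Suppose that $T^*=\infty$, that $\theta(t)\to\infty$, and that a constant $a$ is admissible on $[t_0,\infty)$. Then, uniformly in $y$,
\[
V(y,t)=2e^{-\theta(t)}\re(Ae^{iy})+O(e^{-2\theta(t)}),\qquad A=\sum_{n=1}^\infty A_n,
\]
where
\begin{equation}\label{An}
A_n=\widehat{f_n}-\frac i2\sum_{j+k=n}\int_{t_0}^\infty e^{\theta(s)}G(s)\,\widehat{V_jV_k}(s)\,ds .
\end{equation}
Moreover, $A_n=O(m_1^n)$ for every $m_1>m=\tanh(\|H\|/a)$.
\end{proposition}

\textbf{Proof:} Use $\theta$ as the time variable. The functions $V^\lambda$ of Step 3 are periodic, have zero mean, and solve
\[
V_\theta=V_{yy}-\frac{1}{2\nu}(V^2)_y,\qquad \frac1\nu\le\frac4a .
\]
For periodic $g$ one has $\|\partial_ye^{\theta\partial_y^2}g\|\le C(1+\theta^{-1/2})e^{-\theta}\|g\|$. If $g$ has zero mean, then also $\|e^{\theta\partial_y^2}g\|\le Ce^{-\theta}\|g\|$. By Duhamel's formula, the continuous function $E(\theta)=\sup_{\theta_1\le s\le\theta}e^{s-\theta_1}\|V^\lambda(s)\|$ satisfies
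\[
E\le C\|V^\lambda(\theta_1)\|+CE^2 .
\]
Hence there is $\varepsilon>0$, independent of $\lambda$ and $\theta_1$, such that
\begin{equation}\label{small}
\|V^\lambda(\theta_1)\|\le\varepsilon\quad\Longrightarrow\quad\|V^\lambda(\theta)\|\le2C\varepsilon e^{-(\theta-\theta_1)}\qquad(\theta\ge\theta_1).
\end{equation}

Fix $1<\rho<\rho'<1/m$. On a small circle about $\lambda=0$, (\ref{small}) applies with $\theta_1=0$. On $|\lambda|=\rho'$, (\ref{apriori}) gives a bound independent of time. By Hadamard's three circles theorem, $\sup_{|\lambda|\le\rho}\|V^\lambda(\theta)\|\to0$. A second application of (\ref{small}) then gives $\|V^\lambda(\theta)\|\le Ce^{-\theta}$ for $|\lambda|\le\rho$. Consequently
\[
\frac{d}{d\theta}\big(e^\theta\widehat{V^\lambda}\big)=-\frac{i}{2\nu}\,e^\theta\,\widehat{(V^\lambda)^2}=O(e^{-\theta}).
\]
So $e^\theta\widehat{V^\lambda}=A(\lambda)+O(e^{-\theta})$ uniformly in $|\lambda|\le\rho$, with $A(\lambda)$ holomorphic. Since $d\theta=\nu G\,dt$, the Taylor coefficients of $A(\lambda)$ are (\ref{An}), and they are $O(\rho^{-n})$.

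Finally, on the Fourier modes $|k|\ge2$ the two heat kernel bounds hold with $e^{-4\theta}$ in place of $e^{-\theta}$. As $V^2=O(e^{-2\theta})$, these modes contribute $O(e^{-2\theta})$. Setting $\lambda=1$ completes the proof. $\Box$

\medskip
The proposition applies to (\ref{damped}) in the critical and over damping cases. It also applies to cylindrical ($\ell=1$) and spherical ($\ell=2$) waves from a sinusoidal source,
\[
U_t+\frac{\ell}{2t}U+UU_x=\epsilon U_{xx},\qquad U(x,1)=\sin x .
\]
Here $r=1$, $\mu=1/G=t^{\ell/2}$, $\nu=\epsilon t^{\ell/2}$ and $\theta=\epsilon(t-1)$. We take $a=4\epsilon$ and $z=-\tanh(\cos x/4\epsilon)$. For every $\epsilon>0$ and all $t\ge1$,
\[
U=t^{-\ell/2}\sum_{n=1}^\infty V_n(x,t),\qquad \|V_n(t)\|\le2n\tanh^{n-1}\frac1{4\epsilon},
\]
and as $t\to\infty$,
\[
U=t^{-\ell/2}e^{-\epsilon(t-1)}\big[2\re(Ae^{ix})+O(e^{-\epsilon t})\big],
\]
with $A$ given by the convergent series of Proposition \ref{old}.

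\section{Conclusion}

The IVP for the nonhomogeneous Burgers equation can be solved by a linear ODE and Gaussian integrals without any relation between damping and viscosity, and with an additional force. The ODE determines the exact lifespan. The Cole--Hopf formula is replaced by a series that converges for data of any size, provided that its scale satisfies $a\le4\nu$, and the constant $4$ is optimal. For periodic waves, the series also determines the old-age amplitude.

The result has limitations. It gives a series, not a closed form. Since $1-m$ is of order $e^{-2\|H\|/a}$, the number of terms required by (\ref{geo0}) grows exponentially with the Reynolds number. The data must be regular and asymptotically linear, which excludes the rational solutions with real poles found in \cite{BP}. For $d\ge2$ the flow must be potential, and we do not know an analogue of Lemma \ref{key} for flows with vorticity.

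\end{document}
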